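\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ek}{Theorem E($k$)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title{Absence of phase transitions in strongly disordered quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider interacting quantum spins and fermions on $\Z^d$ in an independent random field. For a strong field we prove that almost surely there is exactly one equilibrium state at every temperature, zero included, and that its correlations decay exponentially at a rate independent of the temperature. No spectral gap is assumed. The result covers the Heisenberg and transverse-field Ising models in a random field, in every dimension. It also covers every finite-range interaction, such as that of the Hubbard model, once arbitrarily weak, exponentially decaying random couplings are added.
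\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equilibrium states of interacting quantum spins and fermions in a strong random field. We show that such systems have no phase transition, in any dimension. With probability one there is a single equilibrium state at each temperature $T\ge0$, and correlations in this state decay exponentially. Neither the rate of decay nor the threshold for the disorder depends on $T$. The field may take both signs and come arbitrarily close to zero, so the particle density is positive and there is no spectral gap to start from. Nothing is claimed about the dynamics.

For the classical Ising model, the absence of transitions in a strong random field goes back to Fr\"ohlich and Imbrie \cite{FI}; see also \cite{DKP}. For free fermions, decay of correlations follows from Anderson localization \cite{AG}, and the stability of this insulator under interactions was discussed by Fleishman and Anderson \cite{FA}. Expansions valid down to $T=0$ are available for weak quantum perturbations of gapped systems \cite{BKU,DFF,Y}. The closest result of this kind is that of Adhikari, Henheik, Lemm and Wessel \cite{AHLW}, who prove clustering uniformly in $T$. It applies to the XXZ model in a random field, but needs a uniform on-site gap and hence a field bounded away from zero. Without a gap there are results for special models: the ground state of the Ising ferromagnet in a random transverse field \cite{CKP}, transverse correlations of Heisenberg models in a non-negative random field, with constants depending on $T$ \cite{BU}, and the ground state of a quasi-periodic fermion chain \cite{M}. The rounding theorem of \cite{AGL} excludes first order transitions in low dimensions, but not other transitions. Finally, many-body localization has been proved for certain chains, under a hypothesis on level statistics \cite{I,DHH,B}, for heavy-tailed weak links \cite{B}, or in fixed energy intervals \cite{EK}. These proofs are one-dimensional. The present work needs no gap, no correlation inequality and no hypothesis on level statistics, and it treats all observables, temperatures and dimensions.

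Each site of $\Z^d$ carries either $q$ qubits or $q$ fermion modes, and $n_x$ denotes the number of occupied modes (up spins) at $x$. Let $\cA_X$ be the algebra of the sites in $X$. For fermions, \emph{even} and \emph{odd} refer to fermion parity, and all states are taken to be even. For spins every operator is called even. For finite $\Lambda\subset\Z^d$ the Hamiltonian is
\begin{equation}\label{eq:H}
H_\Lambda=H^0_\Lambda+\Phi_\Lambda,\qquad H^0_\Lambda=\lambda\sum_{x\in\Lambda}v_xn_x,\qquad \Phi_\Lambda=\sum_{X\subset\Lambda}\Phi_X,
\end{equation}
where
\begin{enumerate}
\item the $v_x$ are independent, with a common bounded density $\rho$ supported in $[-1,1]$, and
\item $X$ runs over finite nearest-neighbor connected sets, and $\Phi_X\in\cA_X$ is even and self-adjoint.
\end{enumerate}
We write $\av{\cdot}_{\Lambda,\beta}$ for the Gibbs state of $H_\Lambda$, and define $\av{\cdot}_{\Lambda,\infty}$ as its limit for $\beta\to\infty$. An \emph{equilibrium state} of the infinite system is a $\beta$-KMS state if $\beta<\infty$, and a ground state in the sense of \cite{BR} if $\beta=\infty$. Distances are measured in the supremum norm, and $Q_r(x)=\{y:|y-x|\le r\}$.

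We first give a special case of the result, which needs no further definitions.

\begin{theorem}\label{thm:xxz}
Let $d\ge1$, $\Delta\in\mathbb R$ and $\mu>0$, and consider the random-field Heisenberg model
\[
H=\sum_{\langle x,y\rangle}\big(\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y+\Delta\,\sigma^3_x\sigma^3_y\big)+\lambda\sum_xv_x\sigma^3_x
\]
on $\Z^d$. If $\lambda$ is large enough, then almost surely there is exactly one equilibrium state $\omega_\beta$ for every $\beta\in(0,\infty]$, and there are finite random constants $C_x$ such that, for all $x,y,i,j$,
\[
\sup_{0<\beta\le\infty}\big|\omega_\beta(\sigma^i_x\sigma^j_y)-\omega_\beta(\sigma^i_x)\,\omega_\beta(\sigma^j_y)\big|\le C_xe^{-\mu|x-y|}.
\]
\end{theorem}

This is contained in Thm.~\ref{thm:main} below, which applies to two classes of interactions.

\subsection{Description of the interactions}
Call a deterministic interaction $\Phi^0$ \emph{finite-range} if $\sup_X\|\Phi^0_X\|<\infty$ and $\Phi^0_X=0$ for large $|X|$. Translation invariance is not required.

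\emph{Type P (Perron--Frobenius).} There is one qubit per site, $\Phi=\Phi^0$ is finite-range, and the off-diagonal matrix elements of each $\Phi_X$ in the occupation basis are non-positive. Moreover, for some $t_*\in(0,1]$, one of the following holds:
\begin{enumerate}
\item[(P1)] the off-diagonal element of each $\Phi_{\{x\}}$ is at most $-t_*$;
\item[(P2)] each $\Phi_X$ conserves the particle number, and for all neighbors $x,y$ the element of $\Phi_{\{x,y\}}$ that moves a particle from $x$ to $y$ is at most $-t_*$.
\end{enumerate}
The diagonal part is arbitrary, and may be frustrated. Ising models in a transverse field satisfy (P1). Hard-core bosons satisfy (P2), and so does the model of Thm.~\ref{thm:xxz} after one sublattice is rotated by $\pi$ about the third axis.

\emph{Type G (generic).} The sites carry spins or fermions, $\Phi^0$ is \emph{any} finite-range interaction, and for some $\eta>0$
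\begin{equation}\label{eq:G}
\Phi_X=\Phi^0_X+\eta^{|X|}\sum_i\xi_{X,i}W_{X,i}.
\end{equation}
Here $\{W_{X,i}\}_i$ is a basis of the even self-adjoint elements of $\cA_X$, orthonormal for the normalized trace. The $\xi_{X,i}$ are uniform on $[-1,1]$, and independent of each other and of the field. If $\Phi^0$ conserves the particle number, we may use instead a basis of the number-conserving self-adjoint elements. The constant $\eta$ may be as small as we like. An example is the Anderson--Hubbard model, with $q=2$, perturbed as in eq.~\eqref{eq:G}.

\subsection{Uniqueness and clustering}

\begin{theorem}\label{thm:main}
Fix $\mu\ge1$. Let $\Phi$ be of type P, or of type G with $0<\eta\le\eta_0(d,q,\mu)$. There is $\lambda_0$ such that for each $\lambda\ge\lambda_0$ there are random radii $R_x$, satisfying
\begin{equation}\label{eq:tail}
\bP(R_x>r)\le C_\lambda\, e^{-\frac12(\log r)^2}\qquad(x\in\Z^d,\ r\ge1),
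\end{equation}
for which the following holds almost surely, simultaneously for all $\beta\in(0,\infty]$.
\begin{enumerate}
\item There is exactly one equilibrium state $\omega_\beta$. It is the limit of $\av{\cdot}_{\Lambda,\beta}$ as $\Lambda\uparrow\Z^d$.
\item If $\ell\ge1$, $r\ge R_x$, $A\in\cA_{Q_\ell(x)}$ and $A'\in\cA_{\Z^d\setminus Q_r(x)}$, then
\[
|\omega_\beta(AA')-\omega_\beta(A)\,\omega_\beta(A')|\le e^{C\ell^d}e^{-\mu r}\|A\|\,\|A'\|.
\]
\item For the same $A$ and $r$, any finite $\Lambda\supset Q_r(x)$ and any even self-adjoint $V\in\cA_{\Lambda\setminus Q_r(x)}$, the Gibbs expectation of $A$ for $H_\Lambda+V$ differs from $\omega_\beta(A)$ by at most $e^{C\ell^d}e^{-\mu r}\|A\|$.
\end{enumerate}
The constant $C$ is deterministic and independent of $\beta$.
\end{theorem}

There is no restriction on the support of $A'$ outside the cube, or on the size of $V$. By eq.~\eqref{eq:tail}, the disorder average of the supremum over $\beta$ of a truncated correlation decays faster than any power of the distance. Thermal transitions of finite order are excluded as well.

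\begin{corollary}\label{cor:smooth}
Under the same hypotheses, almost surely $\beta\mapsto\omega_\beta(A)$ is continuous on $(0,\infty]$ for every $A$. If the law of $\Phi$ is translation invariant, the quenched pressure $\lim_{r\to\infty}|Q_r(0)|^{-1}\bE\log\tr e^{-\beta H_{Q_r(0)}}$ is infinitely differentiable in $\beta\in(0,\infty)$.
\end{corollary}

The theorem is false for arbitrary finite-range interactions if only the field is random. For instance, the repulsive Hubbard model without hopping can have a positive density of singly occupied sites, whose spins are free. We do not know whether the random couplings in eq.~\eqref{eq:G} can be dropped when $q=1$. The two types are distinguished only in the proof of Prop.~\ref{prop:wegner}.

\subsection{A sketch of the proof}
We write the Gibbs state as a Dyson series in imaginary time and integrate out the sites by induction on a \emph{level} $k$. Sites with a large field have level $0$. At level $k$ we treat a small isolated cluster of the remaining sites, provided the Hamiltonian of a much larger surrounding block has a gap that is not too small. The effective interactions inside the block are resummed exactly, which restores the Hamiltonian of the block. The other effective interactions reaching the cluster are long, and are weak even on the time scale set by this gap. The inductive statement is Theorem E($k$) of \S\ref{sec:mol}.

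There are three main ingredients.
\begin{enumerate}
\item An elimination step (\S\ref{sec:elim}) that is uniform in $\beta$ and assumes nothing about the sites not yet integrated out.
\item The fact, derived from the expansion, that the low-lying states of a block cannot be told apart away from its few untreated sites (\S\ref{sec:low}).
\item A Wegner-type bound for the lowest gap of a block (\S\ref{sec:typeG}, \S\ref{sec:typeP}). By (2), its cost is governed by the untreated sites and not by the volume of the block.
\end{enumerate}

Expanding scale by scale around rare bad regions is the idea of \cite{FI}. Treating a collared resonant region as a single spin is familiar from \cite{I,DHH}. The splitting of the semigroup in \S\ref{sec:elim} is as in \cite{Y}, and the probabilistic induction follows \cite{DK}. The passage from indistinguishability outside a region to distinguishability inside it is a standard argument for quantum codes \cite{BPT}, and averaging by concavity is in the spirit of \cite{AW}.

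\section{Preliminaries}

\subsection{Constants and scales}
The letter $C$ denotes finite constants that may depend on $d,q,\mu,\rho,\Phi^0,\eta,t_*$, but not on $\lambda$, $\beta$, the level or the volume. We always assume $\lambda$ to be large in terms of these data.

At each site fix the operator basis made of products of Pauli matrices, or of Majorana operators. Its elements are unitary and have definite parity. A \emph{monomial} on $X$ is an ordered product of one basis element for each site of $X$. The coefficients of $A\in\cA_X$ in the basis of monomials have $\ell^1$ norm at most $2^{q|X|}\|A\|$. Write $\Phi_X=\sum_a\Phi_X(a)\,a$, and set $m=4\mu+6$. At most $(2d)^{2n}$ connected sets of size $n$ contain a given site. Hence, for $\eta\le\eta_0:=\frac12(2d)^{-2}8^{-q}e^{-m}$, there is a deterministic $K\ge1$ with
\begin{equation}\label{eq:K}
\sup_x\sum_{X\ni x}e^{m|X|}\sum_a|\Phi_X(a)|<K .
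\end{equation}

Put $\chi=(2d+1)^2$, $J=32\chi^2$ and $\epsilon=1/(2J+1)$, and define
\[
r_0=\log\lambda,\qquad r_k=r_{k-1}^{1+\epsilon},\qquad \delta_k=2^{-k},\qquad m_{-1}=m,\qquad m_k=m_{k-1}-3\delta_k .
\]
Thus $m_k>4\mu$ for all $k$. Each level has a gap $g_k$, a time $\tau_k$, a weight $\kappa_k$ and a length $L_k$. At level $0$ we take $\tau_0=1/(36K)$, $\kappa_0=e^{-m}/18$, $L_0=1$, and define $g_0$ by $2^qe^{-\tau_0g_0}=\kappa_0$. For $k\ge1$ we take
\[
g_k=e^{-\sqrt{r_kr_{k-1}}},\qquad\tau_k=g_k^{-2},\qquad\kappa_k=2^{q(6r_k)^d}e^{-\tau_kg_k},\qquad L_k=r_k .
\]
For large $\lambda$, the ratio $r_k/r_{k-1}$ exceeds the $k$-th power of any prescribed constant. Therefore $\sum_{k\ge1}2r_{k-1}/r_k\le1$, and
\begin{equation}\label{eq:small}
\kappa_ke^{mL_k}\le\frac{\delta_k}{18}\quad(k\ge0),\qquad 2\tau_kK(2r_{k-1})^de^{-\delta_kr_k/2}\le\frac{\delta_k}{18}\quad(k\ge1).
\end{equation}

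\subsection{Blocks}
Let $\gap(H)$ be the difference of the two lowest eigenvalues of $H$, counted with multiplicity. A \emph{hierarchy} is a family of finite sets, called \emph{blocks}, each with a level $k\ge0$, having the following properties. The \emph{core} of a block is the set of its sites that lie in no block of lower level.
\begin{enumerate}
\item[(H1)] Distinct blocks of equal level are disjoint. If blocks of different levels meet, the one of lower level is contained in the other.
\item[(H2)] A block of level $0$ is a single site $x$ with $\lambda|v_x|>g_0$.
\item[(H3)] A block $B$ of level $k\ge1$ has $\diam B\le5r_k$ and $\gap(H_B)>g_k$. Its core $D$ is non-empty, $\diam D\le r_{k-1}$, and $B$ contains every site within distance $r_k$ of $D$.
\end{enumerate}
Until \S\ref{sec:prob} the arguments are deterministic. We fix an interaction obeying eq.~\eqref{eq:K}, a field and a hierarchy.

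\subsection{Imaginary time}
Fix $\beta<\infty$ and regard $[0,\beta)$ as a circle. A \emph{letter} $\sigma(t)$ is a basis element $\sigma\ne1$ at some site, together with a time $t$. A \emph{word} is a formal product of letters. Two odd letters anticommute, all other pairs commute, and a word with two letters at the same site and time is zero. Integrals of words against finite complex measures form a Banach algebra. We identify such an integral with the measure it induces on words written in a standard order, and use the total variation norm. Even elements are central. For an operator $A$, we define $A(t)$ by expanding $A$ in monomials and attaching the time $t$ to each factor.

For an even Hamiltonian $H$ on a finite set, let $G_H$ be the linear functional given, for $t_1<\dots<t_n$, by
\begin{equation}\label{eq:GH}
G_H\big(A_n(t_n)\cdots A_1(t_1)\big)=\frac{\tr\big(e^{-(\beta-t_n)H}A_ne^{-(t_n-t_{n-1})H}\cdots A_1e^{-t_1H}\big)}{\tr e^{-\beta H}} .
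\end{equation}
We write $G_\Lambda$ for $G_{H_\Lambda}$. We use three standard facts.

First, H\"older's inequality for traces gives $|G_H(\cU)|\le\|\cU\|$. More generally,
\begin{equation}\label{eq:holder}
|G_H(A'(t)A(0)\,\cU)|\le\|A\|\,\|A'\|\,\|\cU\|
\end{equation}
if $0<t<\beta$, the operators $A,A'$ have definite parity, and $\cU$ gives no weight to words with a letter at time $0$ or $t$. The last condition will hold in our applications, because the times in $\cU$ will be absolutely continuous.

Second, with $\widehat W=\int_0^\beta W(t)\,dt$ for even self-adjoint $W$, the Dyson series reads
\begin{equation}\label{eq:dyson}
G_{H+W}(\cU)=G_H(\cU e^{-\widehat W})/G_H(e^{-\widehat W}),\qquad G_H(e^{-\widehat W})>0 .
\end{equation}

Third, $G_H$ vanishes on odd words, and $G_{H+H'}(ww')=G_H(w)G_{H'}(w')$ if $H,w$ and $H',w'$ live on disjoint sets. So we may integrate out a finite set $U$ by setting $\cE_U(ww')=G_{H^0_U}(w)\,w'$, where $w$ contains the letters in $U$ and $w'$ the others. For disjoint sets, $\cE_{U\cup U'}=\cE_U\cE_{U'}$.

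\subsection{Molecules}\label{sec:mol}
An \emph{atom} has a support in $\Z^d$, a time $t$, a length and an even word. There are three kinds.
\begin{enumerate}
\item An \emph{interaction atom} has connected support $X$, length $|X|$ and word $a(t)$, where $a$ is an even monomial on $X$.
\item A \emph{source} has finite support $X$, length $L(X)=|X|+\diam X$ and word $\theta\,a(t)$. Here $a\neq1$ is any monomial on $X$, and $\theta$ is a formal letter with the parity of $a$, which belongs to no site and is never integrated out.
\item A \emph{plug} of level $k$ has length $L_k$ and the empty word. Its support is the core of a block of level $k$.
\end{enumerate}
A \emph{molecule} $\gamma$ is a finite list of atoms. Its support is the union of their supports, and its length $|\gamma|$ is the sum of their lengths. Let $w_U(\gamma)$ be the product of their words, with the letters in $U$ deleted. A \emph{gas} is a finite complex measure on molecules. A \emph{counter} is a non-negative function $N$ on atoms that vanishes on plugs. It is extended additively to molecules.

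Let $\Lambda$ be finite and let $M\subset\Lambda$ be a union of blocks. Let $M_k$ be the union of the blocks of level at most $k$ contained in $M$, with $M_{-1}=\emptyset$. The initial gas $\nu_{-1}$ is carried by single atoms. It gives weight $-\Phi_X(a)\,dt$ to the interaction atoms with $X\subset\Lambda$. It also gives weights $z_i$ to at most two sources, with supports $X_i\subset M$ and words $u_i$. The \emph{action} of the gas $\nu_k$ is $\cV_k=\int w_{M_k}\,d\nu_k$. In particular $\cV_{-1}=-\widehat\Phi_\Lambda+\sum_iz_iu_i$.

\begin{ek}
For all $\Lambda$, $M$ and $\beta<\infty$, and all sources with $\sum_i|z_i|e^{mL(X_i)}\le\delta_k/18$, there is a gas $\nu_k$ with the following properties. It satisfies $\int e^{m_k|\gamma|}d|\nu_k|<\infty$, it is carried by molecules with $w_{M_k}(\gamma)$ even, and:
\begin{enumerate}
\item[(a)] $\cE_{M_k}(e^{\cV_{-1}})=c\,e^{\cV_k}$, with a number $c\ne0$ independent of the sources. The gas depends on $z_i$ only through one factor $z_i$ for each occurrence of the $i$-th source.
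\item[(b)] For every counter $N$, $\int Ne^{m_k|\gamma|}d|\nu_k|\le\int Ne^{m|\gamma|}d|\nu_{-1}|$.
\item[(c)] In a molecule with $n$ atoms, any two times are at distance at most $4\tau_k(n-1)$. If at most one atom is a source, the support has diameter at most $d_k|\gamma|$, where $d_k=1+\sum_{i=1}^k2r_{i-1}/r_i\le2$.
\item[(d)] Let $\Lambda'\subset\Lambda$ contain or avoid each block of level at most $k$ in $M$. Then the restriction of $\nu_k$ to molecules supported in $\Lambda'$ is the gas associated with $\Lambda'$, $M_k\cap\Lambda'$ and the sources supported in $\Lambda'$.
\end{enumerate}
\end{ek}

\subsection{The elimination step}\label{sec:elim}
Let $B_1,\dots,B_p$ be blocks of level $k$, with cores $D_i$. Put $H_i=H_{B_i}$ if $k\ge1$, and $H_i=H^0_{B_i}$ if $k=0$. Let $\mathbf G$ be the operation that integrates out the letters in each $D_i$ by means of $G_{H_i}$.

If $\beta>2\tau_k$, divide the time circle into equal \emph{slabs} of length between $\tau_k$ and $2\tau_k$. Otherwise the whole circle is one slab. A \emph{cell} is a product of a core $D_i$ and a slab. A molecule \emph{occupies} the cells in which it has a letter. If $\beta>2\tau_k$, we also introduce one new plug for each cell, with weight $\kappa_k$, support $D_i$ and a time in the slab. It is regarded as a molecule that occupies this cell. Two molecules are \emph{adjacent} if they occupy cells with the same core and with equal or neighboring slabs.

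\begin{lemma}\label{lem:elim}
Let $U$ be disjoint from the cores, and put $U'=U\cup\bigcup_iD_i$ and $m'=m_{k-1}-\delta_k$. Let $\nu$ be a gas with $\int e^{m'|\gamma|}d|\nu|<\infty$, carried by molecules with $w_U(\gamma)$ even. Suppose that for each cell
\begin{equation}\label{eq:cell}
\int_{\gamma\text{ occupies the cell}}e^{m'|\gamma|}\,d|\nu|\le\delta_k/9 .
\end{equation}
Let $\bar\nu$ be $\nu$ together with the new plugs. Then
\[
\mathbf G\Big(\exp\int w_U\,d\nu\Big)=c\,\exp\int w_{U'}\,d\nu',
\]
where $c>0$ does not depend on $\nu$, and $\nu'$ is the image under concatenation of
\begin{equation}\label{eq:nuprime}
\sum_{n\ge1}\frac1{n!}\,\varphi(\gamma_1,\dots,\gamma_n)\,\bar\nu(d\gamma_1)\cdots\bar\nu(d\gamma_n).
\end{equation}
The number $\varphi$ depends only on the molecules and on the $H_i$ whose cells they occupy. It vanishes unless their adjacency graph is connected and $w_{U'}(\gamma_1\cdots\gamma_n)$ is even. Finally, $\int e^{m_k|\gamma|}d|\nu'|<\infty$, and $\int Ne^{m_k|\gamma|}d|\nu'|\le\int Ne^{m'|\gamma|}d|\nu|$ for every counter $N$.
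\end{lemma}

\begin{proof}
We first define a number $f_i$ for each word $w$ on $D_i$ and each list of new plugs on $D_i$. If there is only one slab, let $f_i=G_{H_i}(w)$.

Otherwise, let $s$ be the slab length, shift $H_i$ so that its lowest eigenvalue is $0$, and let $P$ project on its ground state $\Omega$. By the gap condition,
\[
e^{-sH_i}=P+\kappa_kY,\qquad\|Y\|_1\le1 .
\]
Set $f_i=0$ if a plug shares its slab with a letter or with another plug. If not, let $f_i$ be the numerator of eq.~\eqref{eq:GH}, modified in each slab without letters: the factor $e^{-sH_i}$ of such a slab is replaced by $Y$ if the slab is plugged, and by $P$ if it is not. Summing over lists of $n\ge0$ plugs with weight $\kappa_k^n/n!$ gives $\tr(e^{-\beta H_i})\,G_{H_i}(w)$.

If some slab has no letter, one factor has trace norm at most $1$, and all the others have operator norm at most $1$. So $|f_i|\le1$. If every slab has a letter, H\"older's inequality gives $|f_i|\le\tr e^{-\beta H_i}\le1+\kappa_k$. In all cases $|f_i|\le e^{\delta_k\#\text{letters}}$.

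If some slab is unoccupied, the projections $P$ split the trace into a product of expectations in $\Omega$, one for each maximal run of occupied slabs. Since $\Omega$ has definite parity, the product vanishes unless the word of each run is even. Even words commute with all others, so the sign from time ordering also factorizes. This includes a run that passes through time $0$.

Given molecules $\gamma_1,\dots,\gamma_n$, write
\[
w_U(\gamma_1)\cdots w_U(\gamma_n)=\pm w^{(1)}\cdots w^{(p)}\,w_{U'}(\gamma_1\cdots\gamma_n),
\]
with $w^{(i)}$ a word on $D_i$. Define $F(\gamma_1,\dots,\gamma_n)$ by replacing each $w^{(i)}$ with $f_i$, evaluated with the new plugs on $D_i$ that occur among the $\gamma_j$. Then $F$ is even and symmetric. By the previous paragraph, it is multiplicative over families of molecules with no adjacency between them. Moreover,
\[
\mathbf G\Big(\exp\int w_U\,d\nu\Big)=c\sum_{n\ge0}\frac1{n!}\int F\,d\bar\nu^{\otimes n}.
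\]
By Lem.~\ref{lem:tree}, the truncation of $F$ has the form $\varphi\cdot w_{U'}(\gamma_1\cdots\gamma_n)$, where $\varphi$ has the stated properties and
\[
|\varphi|\le2^{n-1}\,\mathsf t(\gamma_1,\dots,\gamma_n)\prod_je^{\delta_k|\gamma_j|}.
\]
Here $\mathsf t$ is the number of spanning trees of the adjacency graph.

Let $d\tilde\nu=2e^{(m'-\delta_k)|\gamma|}d|\bar\nu|$. A molecule $\gamma$ occupies at most $|\gamma|$ cells. So eqs.~\eqref{eq:small} and \eqref{eq:cell} give
\[
\int_{\gamma'\text{ adjacent to }\gamma}e^{\delta_k|\gamma'|}\,d\tilde\nu\le3|\gamma|\cdot2\Big(\frac{\delta_k}9+\frac{\delta_k}{18}\Big)=\delta_k|\gamma| .
\]
We now use the additivity of $N$, the symmetry of the bound on $\varphi$, the relation $m_k=m'-2\delta_k$, and Lem.~\ref{lem:sum}:
\begin{align*}
\int Ne^{m_k|\gamma|}d|\nu'|&\le\int|\bar\nu|(d\gamma_1)\,N(\gamma_1)\,e^{(m'-\delta_k)|\gamma_1|}\sum_{n\ge1}\frac1{(n-1)!}\int\mathsf t\prod_{j\ge2}\tilde\nu(d\gamma_j)\\
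&\le\int Ne^{m'|\gamma|}d|\nu| .
\end{align*}
The same estimate without the factor $N$ shows that eq.~\eqref{eq:nuprime} converges absolutely, with a finite exponential moment. The sum over $F$ is therefore the exponential of the sum over its truncations.
\end{proof}

\section{The lowest level}

\begin{proof}[Proof of Theorem E($0$)]
Apply Lem.~\ref{lem:elim} to the blocks of level $0$ in $M$, with $U=\emptyset$ and $\nu=\nu_{-1}$. Here $\mathbf G=\cE_{M_0}$. By eq.~\eqref{eq:K}, interaction atoms contribute at most $2\tau_0K=1/18$ to eq.~\eqref{eq:cell}, and sources contribute at most $1/18$. Put $\nu_0=\nu'$. The lemma gives (a) and (b).

The diameter of an atom is at most its length. Adjacent atoms have intersecting supports, and their times are within $4\tau_0$ of each other. Since the adjacency graph is connected, (c) follows.

For (d), note that a concatenation is supported in $\Lambda'$ exactly when each of its members is. In that case $\varphi$ involves only blocks inside $\Lambda'$.
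\end{proof}

\section{Higher levels}

\subsection{The induction}

\begin{proof}[Proof that Theorem E($k-1$) implies Theorem E($k$)]
Let $B_1,\dots,B_p$ be the blocks of level $k$ in $M$. Then $M_k\setminus M_{k-1}$ is the union of their cores $D_i$. Write
\[
\nu_{k-1}=\nu+\sum_i\nu^{(i)},
\]
where $\nu^{(i)}$ is the restriction to molecules that contain no source and are supported in $B_i$. Let $\cV^{(i)}$ be its action.

By (H1) and (d), $\nu^{(i)}$ is the gas associated with the volume $B_i$ and the set $B_i\setminus D_i$, without sources. Hence (a) and eq.~\eqref{eq:dyson} give, for each word $w$ on $D_i$,
\[
\cE_{D_i}\big(w\,e^{\cV^{(i)}}\big)=c_i\,\cE_{B_i}\big(w\,e^{-\widehat\Phi_{B_i}}\big)=c_i'\,G_{B_i}(w),\qquad c_i'\ne0 .
\]
Thus $\cE_{M_k}(e^{\cV_{-1}})$ is a non-zero multiple of $\mathbf G(\exp\int w_{M_{k-1}}d\nu)$, and the multiple does not depend on the sources.

We check eq.~\eqref{eq:cell} for $\nu$. By (b), with $N$ the number of sources, molecules containing a source contribute at most $\delta_k/18$. Any other molecule of $\nu$ with a letter in $D_i$ leaves $B_i$. By (H3) and (c), it has length at least $r_k/2$. Apply (b) with $N$ the number of interaction atoms that meet $D_i$ and have their time in the given slab. It shows that these molecules contribute at most
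\[
2\tau_kK|D_i|\,e^{-\delta_kr_k/2}\le\delta_k/18 .
\]
So Lem.~\ref{lem:elim} applies with $U=M_{k-1}$. We put $\nu_k=\nu'$, and (a) and (b) follow.

Adjacent molecules contain atoms whose times are within $4\tau_k$ of each other. Since $\tau_k\ge\tau_{k-1}$, the first part of (c) follows. For the second part, consider a connected family $\gamma_1,\dots,\gamma_n$ with $n\ge2$ and with at most one source in all. Every member occupies a cell. Hence every member without a source, new plugs included, has length at least $r_k/2$. The diameter of the union of the supports is at most
\[
d_{k-1}\sum_j|\gamma_j|+(n-1)\,r_{k-1}\le\Big(d_{k-1}+\frac{2r_{k-1}}{r_k}\Big)\sum_j|\gamma_j| .
\]

Finally, let $\Lambda'$ be as in (d). A block $B_i$ disjoint from $\Lambda'$ plays no role for molecules supported in $\Lambda'$. A block $B_i\subset\Lambda'$ is treated in the same way in both systems. So (d) follows from (d) at level $k-1$ and eq.~\eqref{eq:nuprime}.
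\end{proof}

\subsection{Correlations in a union of blocks}
Let $M$ be a finite union of blocks of level at most $j$. Since cores are non-empty, $M$ contains no block of higher level. We write $\nu=\nu_j$ and $\cV=\cV_j$, and note that $M_j=M$.

\begin{proposition}\label{prop:gap}
We have $\gap(H_M)\ge1/(4\tau_j)$.
\end{proposition}

\begin{proof}
Take $\Lambda=M$, and sources $u_1=\theta_1a'(t)$ and $u_2=\theta_2a(0)$ with support $M$ and $0<t\le\beta/2$. Fix admissible weights $z_1,z_2\ne0$, independent of $\beta$ and $t$. By (a), the coefficient of $z_1z_2$ in $\cV$ is $G_M(u_1u_2)-G_M(u_1)G_M(u_2)$. By (c), the molecules that contribute to it have length at least $t/(4\tau_j)$. Using (b) and linearity, we find for every $A\in\cA_M$
\[
\big|G_M(A^*(t)A(0))-|\av{A}_{M,\beta}|^2\big|\le C_{A,M}\,e^{-t/(4\tau_j)},
\]
with a constant independent of $\beta$ and $t$. Let $\psi_0,\psi_1$ be orthonormal eigenvectors for the two lowest eigenvalues, and take $A=|\psi_1\rangle\langle\psi_0|$. As $\beta\to\infty$ the left side tends to $e^{-t\gap(H_M)}/n$, where $n$ is the multiplicity of the lowest eigenvalue. Now let $t\to\infty$.
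\end{proof}

\begin{proposition}\label{prop:screen}
Let $\Lambda$ be the disjoint union of $S_1$, $M$ and $S_2$, with $\dist(S_1,S_2)\ge R$. Let $\cU=A'(t)A(0)$, where $0<t<\beta$ and $A,A'\in\cA_{S_1}$ have definite parity and norm at most $1$. Then
\[
|G_\Lambda(\cU)-G_{S_1\cup M}(\cU)|\le4K\beta|\Lambda|\,e^{-R/2}.
\]
\end{proposition}

\begin{proof}
Take no sources. Split $\cV=\cV^{1}+\cV^{2}+\cV^{12}$, according to whether the support of a molecule avoids $S_2$, meets $S_2$ but not $S_1$, or meets both. By (b) and (c),
\[
\|\cV^{12}\|\le y:=K\beta|\Lambda|\,e^{-R/2}.
\]
We may assume $y\le1$, since otherwise the claim is trivial. With $S=S_1\cup S_2$, eq.~\eqref{eq:dyson} and (a) give
\[
G_\Lambda\big(\cU e^{-\cV^{12}}\big)=\frac{\cE_{S_1}(\cU e^{\cV^1})\,\cE_{S_2}(e^{\cV^2})}{\cE_S(e^{\cV})}=c\,G_{S_1\cup M}(\cU).
\]
The last step uses (d), and $c$ does not depend on $\cU$. By eq.~\eqref{eq:holder}, the left side is within $e^y-1\le2y$ of $G_\Lambda(\cU)$. Taking $\cU=1$ gives $|c-1|\le2y$, and the claim follows.
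\end{proof}

\begin{proposition}\label{prop:bc}
Let $X\subset M\subset\Lambda$ with $\dist(X,\Z^d\setminus M)\ge R$. Let $\av{\cdot}$ be the Gibbs state of $H_\Lambda+V$ at $\beta\in(0,\infty]$, where $V\in\cA_{\Lambda\setminus M}$ is even and self-adjoint. Then, for $A\in\cA_X$ and $A'\in\cA_{\Lambda\setminus M}$,
\[
|\av{AA'}-\av{A}_{M,\beta}\av{A'}|\le2^{q|X|}e^{mL(X)}e^{-2\mu R}\|A\|\,\|A'\| .
\]
\end{proposition}

\begin{proof}
We may assume $\beta<\infty$. Let $a\ne1$ be a monomial on $X$. Only the part of $A'$ with the parity of $a$ contributes to $\av{aA'}-\av{a}_{M,\beta}\av{A'}$, so we may take $A'$ of that parity. Use the single source $u=\theta a(0)$, and let $\cV'$ be the coefficient of $z$ in $\cV$. By (a),
\[
\cE_M\big(u\,e^{-\widehat\Phi_\Lambda}\big)=\cV'\,\cE_M\big(e^{-\widehat\Phi_\Lambda}\big).
\]
Apply eq.~\eqref{eq:dyson} with unperturbed Hamiltonian $H^0_\Lambda+V$. It gives $\theta\av{aA'}=G_{H_\Lambda+V}(\cV'A'(0))$.

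By (d), the molecules supported in $M$ contribute $\theta\av{a}_{M,\beta}$ to $\cV'$. The others have length at least $R/2$, by (c). So by (b) they contribute an element of norm at most $e^{mL(X)}e^{-2\mu R}$. Apply eq.~\eqref{eq:holder}, and sum over the monomials in $A$.
\end{proof}

\section{Probability estimates}\label{sec:prob}

In \S\ref{sec:constr} we construct a random hierarchy, state an estimate on small gaps, and deduce from it that the blocks cover the lattice. The estimate is proved in \S\S\ref{sec:low}--\ref{sec:typeP}.

\subsection{Construction of the blocks}\label{sec:constr}
The blocks of level $0$ are all the sites with $\lambda|v_x|>g_0$. Suppose the blocks of level below $k$ have been chosen, and let $\cR_{k-1}$ be the set of sites they do not cover. For $y\in\Z^d$, let $B_k(y)$ be the union of $Q_{2r_k}(y)$ and of all blocks of level below $k$ that meet this cube.

Call a non-empty set $D\subset\cR_{k-1}$ \emph{isolated} if $\diam D\le r_{k-1}$ and $\dist(D,\cR_{k-1}\setminus D)>10r_k$. For each isolated $D$, with lexicographically first point $y$, we declare $B_k(y)$ a block of level $k$ if $\gap(H_{B_k(y)})>g_k$.

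By induction, $B_k(y)$ contains or avoids each block of lower level, has diameter at most $5r_k$, and lies in $Q_{3r_k}(y)$. Distinct isolated sets are more than $10r_k$ apart. Hence we obtain a hierarchy, whose cores at levels $k\ge1$ are the accepted sets $D$.

By the \emph{variables in} a set $Y$ we mean the $v_x$ with $x\in Y$ and the $\xi_{X,i}$ with $X\subset Y$. Whether $B_k(y)$ is declared a block is decided by the lower blocks through the sites of $Q_{11r_k}(y)$, and by $H_{B_k(y)}$. By induction:
\begin{enumerate}
\item[(L1)] the blocks of level at most $k$ that contain $x$ are determined by the variables in $Q_{20r_k}(x)$.
\end{enumerate}
The set $B_k(y)$ is determined by the lower blocks through sites outside $Q_{2r_k}(y)$. Therefore:
\begin{enumerate}
\item[(L2)] the set $B_k(y)$ does not depend on the variables in $Q_{r_k}(y)$.
\end{enumerate}

\begin{proposition}\label{prop:wegner}
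Let $0\le j<k$ satisfy $r_j^\chi\le r_{k-1}$ and $r_k\le r_j^{4\chi}$. Fix $y\in\Z^d$ and $x_1,\dots,x_J\in Q_{r_{k-1}}(y)$, and put $B=B_k(y)$. Then
\[
\bP\Big(\cR_j\cap B\subset\bigcup_iQ_{40r_j}(x_i)\ \text{ and }\ \gap(H_B)\le g_k\Big)\le e^{-r_j/3}.
\]
\end{proposition}

\begin{proposition}\label{prop:msa}
For all $k\ge0$, $\ p_k:=\sup_x\bP(x\in\cR_k)\le e^{-(\log r_k)^2}$.
\end{proposition}

\begin{proof}
Let $s_0$ be the least integer with $(1+\epsilon)^{s_0}\ge\chi$, and put $s=s_0+2J+1$. Then $(1+\epsilon)^s\le\chi(1+\epsilon)e\le4\chi$. For $k<s$ the claim holds because $p_k\le p_0\le C/\lambda=Ce^{-r_0}$.

Let $n=j+s$ and $x\in\cR_n$. By (L1), the probability that $\cR_j\cap Q_{11r_n}(x)$ contains $J+1$ points at mutual distances above $40r_j$ is at most $((23r_n)^dp_j)^{J+1}$. If it does not, this set is covered by $J$ cubes of radius $40r_j$ centered at points of the set, with repetitions allowed.

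Consider the $2J+1$ annuli $Q_{11r_k}(x)\setminus Q_{r_{k-1}/2}(x)$ with $j+s_0<k\le n$. Each of the cubes meets at most two of them. So for some such $k$ the annulus contains no point of $\cR_j$. Then $D=\cR_{k-1}\cap Q_{r_{k-1}/2}(x)$ is isolated and contains $x$. Let $y$ be its first point. Since $x\in\cR_k$, we must have $\gap(H_{B_k(y)})\le g_k$. The centers of the cubes that meet $\cR_j\cap B_k(y)$ lie in $Q_{r_{k-1}/2}(x)\subset Q_{r_{k-1}}(y)$.

Thus one of the events of Prop.~\ref{prop:wegner} occurs. There are at most $r_j^C$ choices of $k$, $y$ and the centers, so
\[
p_{j+s}\le\big((23r_j^{4\chi})^d\,p_j\big)^{J+1}+r_j^Ce^{-r_j/3}.
\]
If $p_j\le e^{-(\log r_j)^2}$, then, as $J=32\chi^2$, the right side is at most $e^{-16\chi^2(\log r_j)^2}\le e^{-(\log r_{j+s})^2}$.
\end{proof}

\subsection{Low-lying states}\label{sec:low}
For the rest of this section we are in the setting of Prop.~\ref{prop:wegner}. Put
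\[
r=r_j,\qquad\beta=e^r,\qquad\ell=r^{2d+1},\qquad I(h)=\bigcup_iQ_h(x_i),\qquad I=I(\ell),\qquad I^+=I(2\ell).
\]
This $\beta$ is auxiliary, and is unrelated to the temperature in Thm.~\ref{thm:main}. We have $|B|\le r^C$ and $I^+\subset Q_{2r_{k-1}}(y)\subset B$. We write $o(1)$ for quantities that tend to $0$ uniformly as $\lambda\to\infty$.

Let $E_0$ be the lowest eigenvalue of $H_B$. Let $P$ be its spectral projection for $[E_0,E_0+1/\beta]$, and put $Z=\tr e^{-\beta(H_B-E_0)}$.

For a Hamiltonian $H$ with Gibbs weights $p_a$, we have, in its eigenbasis,
\[
\Gamma_H(A):=G_H\big(A^*(\beta/2)A(0)\big)=\sum_{a,b}\sqrt{p_ap_b}\,|A_{ab}|^2 .
\]
This has two consequences. First,
\begin{equation}\label{eq:lower}
\|PAP\|^2\le eZ\,\Gamma_{H_B}(A).
\end{equation}
Second, let $H$ act on a subset of $B$, and let $P'$ project on its eigenvalues less than $\beta^{-1/2}$ above the lowest one. If $\|A\|\le2$ and $P'AP'=0$, then
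\begin{equation}\label{eq:upper}
\Gamma_H(A)\le4\cdot2^{q|B|}e^{-\sqrt\beta/2}\le e^{-\ell}.
\end{equation}

\begin{lemma}\label{lem:low}
Suppose that $\cR_j\cap B\subset I(40r)$. Then $Z\le e^{Cr^{2d}}$, and for each $A\in\cA_{B\setminus I}$ with $\|A\|\le1$ there is a number $c$ with $\|PAP-cP\|\le e^{-r}$.
\end{lemma}

\begin{proof}
The set $B'=B\setminus\cR_j$ is a union of blocks of level at most $j$. By Prop.~\ref{prop:gap}, $H_{B'}$ has a simple ground state $\Omega$, and its gap is at least $1/(4\tau_j)\ge\beta^{-1/2}$.

Let $h\in\{r^2,\ell\}$ and $O=B\setminus I(h)$. Let $M$ be the union of the blocks of level at most $j$ contained in $I(h)$. Put $S_1=B'\setminus M\supset O$ and $S_2=B\cap\cR_j$. Every site of $S_1$ lies in a block of diameter at most $5r$ that meets $O$. Hence $\dist(S_1,S_2)\ge h-45r\ge h/2$. By Prop.~\ref{prop:screen},
\begin{equation}\label{eq:compare}
|G_B(\cU)-G_{B'}(\cU)|\le e^{-h/5}
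\end{equation}
for $\cU=A'(t)A(0)$, whenever $A,A'\in\cA_O$ have definite parity and norm at most $1$.

First take $h=r^2$. Let $\Pi\in\cA_O$ be the support projection of the restriction of $\Omega$ to $\cA_O$. It is even, and by the Schmidt decomposition its rank in $\cA_O$ is at most $2^{q|I(h)|}$. The gap gives $\av{\Pi}_{B',\beta}\ge3/4$, so eq.~\eqref{eq:compare} gives $\av{\Pi}_{B,\beta}\ge1/2$. As an operator on the Hilbert space of $B$, the projection $\Pi$ has rank at most $4^{q|I(h)|}$. Each Gibbs weight of $H_B$ is at most $1/Z$. Therefore
\[
Z\le2\cdot4^{q|I(r^2)|}\le e^{Cr^{2d}} .
\]

Now take $h=\ell$. For $A\in\cA_O$ of definite parity with $\|A\|\le1$, put $\tilde A=A-\langle\Omega,A\Omega\rangle$, which again has definite parity. By eqs.~\eqref{eq:upper} and \eqref{eq:compare}, $\Gamma_{H_B}(\tilde A)\le5e^{-\ell/5}$. Since $\ell=r^{2d+1}$, eq.~\eqref{eq:lower} gives $\|P\tilde AP\|\le e^{-r}/2$. A general $A$ is the sum of its even and odd parts.
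\end{proof}

We combine this lemma with Uhlmann's theorem and the Fuchs--van de Graaf inequalities \cite[Ch.~3]{W}, in the following form. Let $\psi,\psi'$ be unit vectors in $\mathcal H_1\otimes\mathcal H_2$, with reduced density matrices $\varrho,\varrho'$ on $\mathcal H_1$. Then
\begin{equation}\label{eq:uhlmann}
\max_{U\text{ unitary on }\mathcal H_2}|\langle\psi,(1\otimes U)\psi'\rangle|\ \ge\ 1-\tfrac12\|\varrho-\varrho'\|_1 .
\end{equation}

\subsection{Proof of Prop.~\ref{prop:wegner} for type G}\label{sec:typeG}
Fix a connected set $X$ with $I\subset X\subset Q_{2r_{k-1}}(y)$ and $|X|\le Cr_{k-1}$. It is obtained by joining each of the $J$ cubes to $y$ by a path, and it exists because $\ell^d\le r_{k-1}$.

On the event in question, $H_B$ has orthonormal eigenvectors $\psi_0,\psi_1$ with energies at most $E_0+g_k$. They lie in the range of $P$, since $g_k\le1/\beta$. Choose them to be eigenvectors of the symmetry respected by eq.~\eqref{eq:G}, which is parity or particle number.

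Factor the Hilbert space as $\mathcal H_1\otimes\mathcal H_2$, so that $\cA_{B\setminus I}$ is the algebra of $\mathcal H_2$. By Lem.~\ref{lem:low}, the left side of eq.~\eqref{eq:uhlmann} for $\psi_0,\psi_1$ is at most $e^{-r}$. So there is a self-adjoint $Y$, commuting with $\cA_{B\setminus I}$, such that $\|Y\|\le1$ and
\[
\langle\psi_0,Y\psi_0\rangle-\langle\psi_1,Y\psi_1\rangle\ge1 .
\]
Averaging over the symmetry, we may take $Y$ invariant. An even element of the commutant of $\cA_{B\setminus I}$ belongs to $\cA_I$. Hence $Y=\sum_ic_iW_{X,i}$, with $\sum_i|c_i|\le2^{q|X|}$. For some $i$, the expectations of $W_{X,i}$ in $\psi_0$ and $\psi_1$ therefore differ by at least $2^{-q|X|}$.

Fix $i$, and condition on all variables except $\xi_{X,i}$. By (L2), this fixes the set $B$. Apply Lem.~\ref{lem:avg} with $W=\eta^{|X|}W_{X,i}$ and $\vartheta=(2^{-q}\eta)^{|X|}$. It shows that two such vectors exist with probability at most $e^{C|X|}g_k$. Summing over the at most $4^{q|X|}$ values of $i$, we obtain the bound
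\[
\exp\big(Cr_{k-1}-\sqrt{r_kr_{k-1}}\big)\le e^{-r}. \tag*{\qed}
\]

\subsection{Proof of Prop.~\ref{prop:wegner} for type P}\label{sec:typeP}
In case (P2) we first remove an exceptional event. The operator $H_{I^+}$ conserves the particle number in each connected component of $I^+$. We call these numbers the \emph{charges}. Let $P'$ be the projection in eq.~\eqref{eq:upper} for $H_{I^+}$.

Suppose the charges are not constant on the range of $P'$. Then this range contains two unit vectors in which the expectations of some $n_x$ differ by at least $1/|I^+|$. By Lem.~\ref{lem:avg}, applied to $v_x$ with $W=\lambda n_x$, this has probability at most $C|I^+|^3\beta^{-1/2}\le e^{-r/3}$. From now on we assume, in case (P2), that the charges are constant on the range of $P'$.

Suppose that $\cR_j\cap B\subset I(40r)$ and $\gap(H_B)\le g_k$. We derive a contradiction.

\emph{Two low-energy vectors with disjoint supports.} The matrix $\tilde H=H_B-E_0$ is real, and $\tilde H\le g_k$ on a real two-dimensional subspace. By continuity, this subspace contains a unit vector $\psi$ whose positive and negative parts $\psi^\pm$ have equal norm. Put $\phi^\pm=\sqrt2\,\psi^\pm$.

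The off-diagonal entries of $\tilde H$ are non-positive. So $\langle\phi^+,\tilde H\phi^+\rangle+\langle\phi^-,\tilde H\phi^-\rangle\le2\langle\psi,\tilde H\psi\rangle\le2g_k$, and hence
\[
\|(1-P)\phi^\pm\|^2\le2\beta g_k=o(1).
\]
Let $b=\|\tilde H\|+1\le e^{Cr}$ and $\mathsf T=e^{-\tilde H/b}$. Then
\begin{equation}\label{eq:Tupper}
2\langle\phi^+,\mathsf T\phi^-\rangle=\langle|\psi|,\mathsf T|\psi|\rangle-\langle\psi,\mathsf T\psi\rangle\le g_k .
\end{equation}

\emph{A local operator connecting them.} By Lem.~\ref{lem:low}, the reduced states of $\phi^+$ and $\phi^-$ on $B\setminus I$ differ by $o(1)$ in trace norm. By eq.~\eqref{eq:uhlmann}, there is a unitary $U\in\cA_I$ with $|\langle\phi^+,U\phi^-\rangle|\ge1-o(1)$. In case (P1) put $U_0=U$. In case (P2) let $U_0\in\cA_I$ be the average of $U$ over the rotations generated by the charges. In both cases $\|U_0\|\le1$, and we claim that
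\begin{equation}\label{eq:U0}
|\langle\phi^+,U_0\phi^-\rangle|\ge1/2 .
\end{equation}

Only (P2) needs an argument. The operator $U'=U-U_0$ changes the charges, so $P'U'P'=0$. By eq.~\eqref{eq:upper}, $\Gamma_{H_{I^+}}(U')\le e^{-\ell}$. Let $M$ be the union of the blocks of level at most $j$ contained in $I^+\setminus I$, and put $S_1=I(\ell+5r)\setminus M\supset I$. The set $M$ contains $I(2\ell-5r)\setminus I(\ell+5r)$. So for both $\Lambda=B$ and $\Lambda=I^+$, the set $S_2=\Lambda\setminus(S_1\cup M)$ is at distance at least $\ell-10r$ from $S_1$. Two applications of Prop.~\ref{prop:screen} give $\Gamma_{H_B}(U')\le9e^{-\ell/5}$. By eq.~\eqref{eq:lower} and the bound on $Z$, we get $\|PU'P\|=o(1)$. This proves eq.~\eqref{eq:U0}.

\emph{The contradiction.} Suppose that $U_0(\sigma,\sigma')\neq0$ for two configurations $\sigma,\sigma'$ on $B$. They agree outside $I$, and in case (P2) they have the same charges. So they are joined by $n\le|I^+|^2$ single flips, in case (P1), or nearest-neighbor hops, in case (P2). To see this for hops, take a spanning tree of each component, and correct and remove its leaves one at a time.

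The matrix $1-\tilde H/b$ has non-negative entries, and the entry for each such move is at least $t_*/b$. Expanding $\mathsf T=e^{-1}\exp(1-\tilde H/b)$, we find
\[
\mathsf T(\sigma,\sigma')\ge\frac{(t_*/b)^n}{e\,n!}\ge e^{-Cr\ell^{2d}}\ge e^{-Cr_{k-1}},
\]
because $r\ell^{2d}\le r^\chi\le r_{k-1}$. Thus $|U_0|\le e^{Cr_{k-1}}\mathsf T$ entrywise. Since $\phi^\pm\ge0$, eqs.~\eqref{eq:Tupper} and \eqref{eq:U0} give $1\le e^{Cr_{k-1}}g_k$. This is false for large $\lambda$. \qed

\section{The infinite system}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $k_x$ be the least $k$ such that $\cR_i\cap Q_{5r_{i+1}}(x)=\emptyset$ for all $i\ge k$, and put $R_x=10r_{k_x}$. If $10r_k\le r<10r_{k+1}$, then Prop.~\ref{prop:msa} gives
\[
\bP(R_x>r)\le\sum_{i\ge k}(11r_{i+1})^de^{-(\log r_i)^2}\le Ce^{-\frac12(\log r)^2}.
\]
This proves eq.~\eqref{eq:tail}. In particular, almost surely all $R_x$ are finite. Neither the radii nor this event depend on $\beta$.

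Let $r\ge R_x$, and choose $k\geq k_x$ with $10r_k\le r<10r_{k+1}$. Let $M$ be the union of the blocks of level at most $k$ that meet $Q_{r/2}(x)$. Then
\[
Q_{r/2}(x)\subset M\subset Q_r(x).
\]
If $\ell\le r/2$, Prop.~\ref{prop:bc} applies with $X=Q_\ell(x)$ and $R=r/2-\ell$. It gives
\begin{equation}\label{eq:final}
|\av{AA'}-\av{A}_{M,\beta}\av{A'}|\le e^{C\ell^d}e^{-\mu r}\|A\|\,\|A'\|
\end{equation}
for all $\Lambda$, $V$ and $\beta$. If $\ell>r/2$, the bounds in the theorem are trivial.

Taking $A'=1$ and $V=0$, we see that $\av{A}_{\Lambda,\beta}$ converges as $\Lambda\uparrow\Z^d$, uniformly in $\beta$. The limit $\omega_\beta$ is an equilibrium state \cite[Prop.~5.3.25]{BR}, and (2) and (3) follow from eq.~\eqref{eq:final}. By Prop.~\ref{prop:inf}, any equilibrium state $\omega$ satisfies $|\omega(A)-\av{A}_{M,\beta}|\le e^{C\ell^d}e^{-\mu r}\|A\|$ for even self-adjoint $A$. Letting $r\to\infty$ gives $\omega=\omega_\beta$.
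\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:smooth}]
For local $A$, the function $\omega_\beta(A)$ is a uniform limit of continuous functions on $(0,\infty]$. This gives the first claim.

Let $h=\lambda v_0n_0+\sum_{X\ni0}\Phi_X/|X|$ and $u(\beta)=\bE\,\omega_\beta(h)$. Let $h_r$ be the part of $h$ with $|X|\le(\log r)^2$, and for large integers $r$ put $u_r(\beta)=\bE\av{h_r}_{Q_r(0),\beta}$. By eqs.~\eqref{eq:tail} and \eqref{eq:K} and part (3) of the theorem, $\sup_\beta|u-u_r|$ decays faster than any power of $r$. The same bounds show that the derivative of the pressure is $-u$.

Since $\|H_{Q_r(0)}\|\le C\lambda r^d$, we have $\sup_\beta|u_r^{(n)}|\le C_{n,\lambda}r^{dn}$. The Landau--Kolmogorov inequality on the half-line states that $\|f^{(n)}\|_\infty^2\le C_n\|f\|_\infty\|f^{(2n)}\|_\infty$. Applied to $f=u_{r+1}-u_r$, it shows that every derivative of $u_r$ converges uniformly.
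\end{proof}

\appendix

\section{Tree bounds}

The first lemma is the argument behind the cumulant bound for dependency graphs in \cite[Ch.~9]{FMN}. Let $\mathsf t(\mathcal G)$ be the number of spanning trees of a graph $\mathcal G$.

\begin{lemma}\label{lem:tree}
Let $\mathcal G$ be a graph on $\{1,\dots,n\}$. Let $F$ map subsets to a commutative ring, with $F(\emptyset)=1$ and $F(S\cup S')=F(S)F(S')$ whenever $S,S'$ are disjoint and not joined by an edge. Define the truncation $F^T$ by $F(S)=\sum_\pi\prod_{b\in\pi}F^T(b)$, where $\pi$ runs over the partitions of $S$. Then
\[
F^T(\{1,\dots,n\})=\sum_\pi u(\pi)\prod_{b\in\pi}F(b),\qquad\sum_\pi|u(\pi)|\le2^{n-1}\mathsf t(\mathcal G).
\]
Here $\pi$ runs over partitions into connected sets, and the integers $u(\pi)$ depend only on $\mathcal G$.
\end{lemma}

\begin{proof}
Write $b\sim b'$ if an edge joins $b$ and $b'$. Then
\[
F(S)=\sum_\pi\prod_{b\in\pi}F(b)\prod_{\{b,b'\}\subset\pi}\big(1-\mathbf 1[b\sim b']\big),
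\]
where $\pi$ runs over partitions of $S$ into connected sets. Indeed, only the partition into components contributes. Expand the last product and group the terms by connected components. This gives the formula, with $u(\pi)$ the sum of $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs of the quotient graph $\mathcal G/\pi$.

Penrose's inequality \cite{P} states that $|u(\pi)|\le\mathsf t(\mathcal G/\pi)$. A spanning tree of $\mathcal G/\pi$ can be lifted to a spanning tree of $\mathcal G$ that is connected within each part. The lifted tree, with its edges inside parts marked, determines $\pi$ and the original tree. There are $2^{n-1}\mathsf t(\mathcal G)$ marked spanning trees.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\tilde\nu\ge0$ satisfy $\int_{\gamma'\text{ adjacent to }\gamma}e^{\delta|\gamma'|}d\tilde\nu\le\delta|\gamma|$ for all $\gamma$. Then
\[
\sum_{n\ge1}\frac1{(n-1)!}\int\mathsf t(\gamma_1,\dots,\gamma_n)\,\tilde\nu(d\gamma_2)\cdots\tilde\nu(d\gamma_n)\le e^{\delta|\gamma_1|}.
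\]
\end{lemma}

\begin{proof}
Root the trees at $\gamma_1$, and let $Y_h(\gamma_1)$ be the contribution of trees of depth at most $h$. Then $Y_0=1$ and $Y_{h+1}(\gamma)=\exp\int_{\gamma'\text{ adjacent to }\gamma}Y_h\,d\tilde\nu$. By induction, $Y_h(\gamma)\le e^{\delta|\gamma|}$.
\end{proof}

\section{Averaging over one coupling}

\begin{lemma}\label{lem:avg}
Let $H,W$ be Hermitian matrices, let $E(\xi)$ be the lowest eigenvalue of $H+\xi W$, and let $g,\vartheta>0$. Consider the set of $\xi\in\mathbb R$ for which there are two unit vectors with mean energy at most $E(\xi)+g$ whose expectations of $W$ differ by at least $\vartheta$. This set has Lebesgue measure at most $16g\|W\|/\vartheta^2$.
\end{lemma}

\begin{proof}
Put $s=4g/\vartheta$ and $u(\xi)=2E(\xi)-E(\xi+s)-E(\xi-s)$. The function $E$ is concave, with slopes bounded by $\|W\|$. Hence $u\ge0$ and $\int u\le2s^2\|W\|$. For $\xi$ in the set, use the two vectors as trial states at $\xi+s$ and $\xi-s$. This gives $u(\xi)\ge s\vartheta-2g=2g$. Now apply Markov's inequality.
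\end{proof}

\section{Arbitrary equilibrium states}

We use the local variational principle. Let $M$ be finite, and put $\tilde H=H^0_M+\sum_{X\cap M\ne\emptyset}\Phi_X$. For a state $\varphi$ and finite $\Lambda\supset M$, let
\[
S_\Lambda(\varphi)=S(\varphi|_\Lambda)-S(\varphi|_{\Lambda\setminus M}),
\]
where $S$ is the von Neumann entropy. By strong subadditivity, $S_\Lambda(\varphi)$ decreases to a limit $S_\infty(\varphi)$ as $\Lambda\uparrow\Z^d$. The principle states:
\begin{quote}
\emph{An equilibrium state $\omega$ at temperature $T=1/\beta\ge0$ minimizes $\varphi(\tilde H)-TS_\infty(\varphi)$ among the states $\varphi$ that agree with $\omega$ outside $M$.}
\end{quote}
For $T>0$ this is due to Araki and Sewell \cite{AS}. For $T=0$ see \cite{BKR} or \cite[Thm.~6.2.52]{BR}. For even states of fermions it follows by a Jordan--Wigner transformation, with the sites enumerated beginning with $M$, and with $\Lambda$ an initial segment. This transformation maps the even operators in $M$, and those outside $M$, to the corresponding spin operators, and it preserves the entropies above. See \cite{AM} for the general theory.

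\begin{proposition}\label{prop:inf}
Let $M$, $X$ and $R$ be as in Prop.~\ref{prop:bc}, and let $A\in\cA_X$ be even and self-adjoint. Every equilibrium state $\omega$ at $\beta\in(0,\infty]$ satisfies
\[
|\omega(A)-\av{A}_{M,\beta}|\le\zeta:=2^{q|X|}e^{mL(X)}e^{-2\mu R}\|A\|,
\]
provided $X$ is connected.
\end{proposition}

\begin{proof}
Let $F(H)=-T\log\tr e^{-H/T}$ if $T>0$, and let $F(H)$ be the lowest eigenvalue of $H$ if $T=0$. Let $\tilde H_\Lambda$ be the part of $\tilde H$ supported in $\Lambda$.

The inequalities in eq.~\eqref{eq:K} and in (H3) are strict, and $M$ contains finitely many blocks. So Prop.~\ref{prop:bc} remains valid when $sA$ is added to $\Phi_X$, for $|s|$ below a threshold independent of $T$, $\Lambda$ and $V$. Integrating its conclusion in $s$, we obtain
\begin{equation}\label{eq:incr}
F(\tilde H_\Lambda+sA+V)-F(\tilde H_\Lambda+V)\ge F(H_M+sA)-F(H_M)-\zeta|s|
\end{equation}
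for all even self-adjoint $V\in\cA_{\Lambda\setminus M}$. This holds for $T>0$, and by continuity for $T=0$.

Let $f_\Lambda(s)$ be the minimum of $\varphi(\tilde H_\Lambda+sA)-TS_\Lambda(\varphi)$ over the states on $\cA_\Lambda$ that agree with $\omega$ on $\cA_{\Lambda\setminus M}$. By the minimax theorem,
\[
f_\Lambda(s)=\sup_V\big[F(\tilde H_\Lambda+sA+V)-\omega(V)\big]+TS(\omega|_{\Lambda\setminus M}).
\]
So $f_\Lambda(s)-f_\Lambda(0)$ is bounded below by the right side of eq.~\eqref{eq:incr}. Using $\omega$ as a trial state gives
\[
f_\Lambda(s)\le\omega(\tilde H_\Lambda)+s\,\omega(A)-TS_\Lambda(\omega).
\]

Let $\varphi_\Lambda$ attain $f_\Lambda(0)$. Pass to a sequence $\Lambda\uparrow\Z^d$ along which $\varphi_\Lambda$ converges locally to a state $\varphi$. This state agrees with $\omega$ outside $M$. For fixed $\Lambda'\subset\Lambda$ we have $S_\Lambda(\varphi_\Lambda)\le S_{\Lambda'}(\varphi_\Lambda)\to S_{\Lambda'}(\varphi)$. Hence, by the variational principle,
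\[
\liminf f_\Lambda(0)\ge\varphi(\tilde H)-TS_\infty(\varphi)\ge\omega(\tilde H)-TS_\infty(\omega).
\]
Combining these three bounds, we find
\[
s\,\omega(A)\ge F(H_M+sA)-F(H_M)-\zeta|s| .
\]
The function $F(H_M+sA)$ has derivative $\av{A}_{M,\beta}$ at $s=0$. For $T=0$ this uses the simplicity of the ground state, from Prop.~\ref{prop:gap}. Divide by $|s|$ and let $s\to0$ from either side.
\end{proof}

\end{document}
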